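\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Bcc}{\mathcal{B}_{cc}^{(k)}}
\newcommand{\cBcc}{\check{\mathcal{B}}_{cc}^{(k)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Int}{int}
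\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Brane quantization of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suen and Yau proved mirror theorems for the endomorphism algebra of a space-filling coisotropic A-brane on $A_n$-resolutions and on cluster varieties. We treat compact surfaces. Over a large integral affine sphere with $24$ focus-focus singularities, we solve the quantum wall-crossing problem over $\C$, uniformly in $\hbar\in\R$. This gives a non-formal quantization of a K3 surface which, at $\hbar=1/N$, is an Azumaya algebra on the mirror K3 surface. A mirror theorem follows at every level. The mirror brane turns out to be twisted by a Brauer class of order $N$. It becomes an ordinary spherical bundle when the Kapustin--Orlov relation $\omega^2=F^2$ is corrected to $\omega^2=F^2+2$.
\end{abstract}

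\maketitle

\section{Introduction}

A space-filling coisotropic A-brane $\mathcal B_{cc}$ on a symplectic manifold $(X,\omega)$, in the sense of Kapustin--Orlov \cite{KO}, is a unitary line bundle whose normalized curvature $F$ makes $F+\ii\omega$ a holomorphic symplectic form. According to Gukov--Witten \cite{GW}, its endomorphism algebra should quantize this form. Mirror symmetry should then express the quantization through a vector bundle on the mirror manifold \cite{Guk}.

Chan--Leung--Li--Suen--Yau \cite{CLLSY} established this for SYZ fibrations without singular fibers, using the transform of \cite{CLZ}. Suen--Yau \cite{SY1} took up singular fibers in the case of $A_n$-resolutions, where all walls are parallel. They define the A-side algebra at level $k$ by gluing analytic quantum tori, and their main theorem is a graded algebra isomorphism
\begin{equation}\label{eq:SY}
\Hom_A(\Bcc,\Bcc)\cong\Hom_B(\cBcc,\cBcc).
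\end{equation}
In \cite{SY2} they prove \eqref{eq:SY} for symplectic cluster varieties satisfying an integrality condition. That paper also records a related announcement of Goncharov on Azumaya algebras.

These examples with singular fibers are non-compact, and they are glued from tori by explicit birational maps. A compact holomorphic symplectic surface whose SYZ fibration has nodal fibers has positive Euler number, so it is a K3 surface. There the walls cannot escape to infinity, and they scatter indefinitely. Kontsevich--Soibelman \cite{KS} solved this gluing problem over non-archimedean fields, and Soibelman \cite{Soi} quantized their solution in the same setting. Formal quantizations of complex K3 surfaces are also known \cite{NT,LYY}. A brane, however, prescribes numerical values of both $\hbar$ and the symplectic class, so we need a construction that converges over $\C$.

Let $B$ be an integral affine sphere with $24$ focus-focus singularities, of area $|B|$. Let $\bar B$ be the sphere obtained by collapsing a small disc around each singular point.

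\begin{theorem}\label{thm:A}
There is $R_0>0$ with the following property. For $R\ge R_0$ and $\hbar\in\R$ there are a K3 surface $(X_R,\Omega_R)$, a map $p:X_R\to\bar B$ induced by an SYZ fibration for $\im\Omega_R$ with a section $\sigma$, and a sheaf of algebras $\cA_{\hbar,R}$ on $\bar B$, such that:
\begin{enumerate}
\item[(a)] $\cA_{0,R}=p_*\cO_{X_R}$, and $\cA_{\hbar,R}$ is a non-formal deformation quantization of it.
\item[(b)] For every integer $N\ge1$ there is an Azumaya algebra $\cM$ of degree $N$ on $X_{NR}$ with $\cA_{1/N,R}\cong p_*\cM$ and with no higher direct images.
\item[(c)] The class of $\cM$ in $H^2(X_{NR},\Z/N)$ is $\pm\sigma$, and $H^\bullet(X_{NR},\cM)\cong H^\bullet(S^2,\C)$.
\end{enumerate}
\end{theorem}

Now take positive integers $h,n$ with $n/h=R^2|B|$ and $R\ge R_0$. Put $X=X_R$ and $F+\ii\omega=h\Omega_R$. We shall see that $[F]$ is integral, so that we have a brane $\Bcc$ on $(X,k\omega)$ for every $k\ge1$. The integer $h$ is the degree of $F$ on a fiber; it is $2$ in \cite{SY1}. The mirror of $(X,t\omega)$ is $\check X^{(t)}=X_{thR}$.

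\begin{theorem}[Mirror theorem]\label{thm:B}
Let $k\in\Z_{>0}$ and $N=kh$.
\begin{enumerate}
\item[(a)] There are a twisted vector bundle $\check E$ of rank $N$ on $\check X^{(k)}$ and graded algebra isomorphisms
\[
\Phi_U^{(k)}:H^\bullet(U,\cA_{1/N,R})\xrightarrow{\ \cong\ }H^\bullet(p^{-1}U,\End\check E)
\]
for all open $U\subset\bar B$, compatible with restriction. The case $U=\bar B$ is \eqref{eq:SY}. The twist is trivial over every $U\neq\bar B$, and it has order exactly $N$ on $\check X^{(k)}$.
\item[(b)] Define $R(\hbar)$ by $R(\hbar)^2|B|=R^2|B|+\hbar^2$, and define $k_+>0$ by
\begin{equation}\label{eq:shift}
[k_+\omega]^2=[kF]^2+2.
\end{equation}
Then $\cA_{\hbar,R(\hbar)}$ is also a deformation quantization of $X$. At $\hbar=1/N$ it satisfies the same isomorphisms with an \emph{untwisted} spherical bundle $\check E_+$ on $\check X^{(k_+)}$, whose Mukai vector is
\[
\bigl(kh,\ \pm(\sigma-k^2hn\,\ff),\ -kn\bigr).
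\]
Here $\ff$ is the fiber class.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:action}
For every point $z\in\check X^{(k)}$, including those on singular fibers, the stalk of $\cA_{1/N,R}$ at $p(z)$ acts irreducibly on $\check E_z$.
\end{corollary}

Thus the picture of \cite{SY1,SY2}, with an ordinary mirror bundle, persists over every proper open part of the base and is obstructed globally. Equation \eqref{eq:shift} says that the charge $e^{kF}\sqrt{\mathrm{td}_X}$, rather than $e^{kF}$, is orthogonal to $e^{\ii k_+\omega}$. Proposition \ref{prop:unique} characterizes $\End\check E$ purely on the B-side. Proposition \ref{prop:nogo} shows that, for generic $[\omega]$, no other bundle of rank $N$ avoids the obstruction.

Two limits of these results should be kept in mind. We work near the large complex structure limit, that is, with $n/h$ large. Also, as in \cite{CLLSY,SY1,SY2}, the A-side algebra is defined by quantization and not by Floer theory.

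\subsection{Key ideas and organization of the article}

Section \ref{sec:2} fixes the geometric setting.

Section \ref{sec:3} constructs the A-brane and its quantization. We encode wall-crossing in a Maurer--Cartan element, following an idea of Fukaya \cite{Fuk} developed by Chan--Leung--Ma \cite{CLM}. The local model at a singular point is that of \cite{KS,Soi}. The new step is to confine all scattering to a fixed finite network of ribbons. Brackets then occur only where ribbons cross. Integration across a crossing recovers the derivative lost in a bracket, and transport along a ribbon is exponentially contracting. Hence Picard iteration converges, with no small divisors in $\hbar$. (In the commutative case, Ruddat--Siebert \cite{RS} prove analyticity of Gross--Siebert families by a different method.)

Section \ref{sec:4} constructs the B-brane. At $\hbar=1/N$, the iteration restricts on the center to the classical iteration at scale $NR$. This is a global form of the quantum Frobenius map of Fock--Goncharov \cite{FG}. We then compute the characteristic classes of $\cM$ by localization at the $24$ nodes.

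Section \ref{sec:5} proves the main theorems. Appendix \ref{app} constructs the ribbons.

\section{Mirror symmetry of K3 surfaces}\label{sec:2}

\subsection{The affine base}

Away from its singular points, $B$ has an atlas with transition maps in $SL_2(\Z)\ltimes\R^2$. Let $M$ be the local system of integral covectors, with its pairing $m\wedge m'\in\Z$. A focus-focus point is modelled on the origin of
\[
\{(s,s',\lambda)\in\R^3: s+s'=\max(0,\lambda)\}.
\]
The functions $(s,\lambda)$ are affine coordinates off the ray $\{\lambda=0,\ s\le0\}$, and $(s',\lambda)$ are affine coordinates off the ray $\{\lambda=0,\ s'\le0\}$. We orient so that $ds\wedge d\lambda=1$. Put
\[
D(r)=\{s\le r,\ s'\le r,\ |\lambda|\le r\}.
\]
After rescaling $B$, which only rescales $R$, the $24$ discs $D_i(4)$ are embedded and disjoint. Let $B^\circ=B\setminus\bigcup D_i(1)$, and obtain $\bar B$ by collapsing each $D_i(1)$. Let
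\[
p:X^\circ=TB^\circ/T_\Z B^\circ\to B^\circ,
\]
with local base coordinates $(x_1,x_2)$ and fiber coordinates $(y_1,y_2)$.

\subsection{The mirror manifold}

Suppose that a symplectic K3 surface $(X,\omega)$ has a Lagrangian fibration with fiber class $\ff$ and a Lagrangian section $\sigma$. Then $\sigma^2=-2$, $\sigma\cdot\ff=1$ and $\ff^2=0$. We have an orthogonal splitting $H^2(X,\Z)=\langle\sigma,\ff\rangle\oplus\Lambda$, with $[\omega]\in\Lambda_\R$. The \emph{mirror} is the K3 surface with period
\begin{equation}\label{eq:mirror}
\sigma+\bigl(1+\tfrac12[\omega]^2\bigr)\ff+\ii[\omega];
\end{equation}
see \cite[\S7]{Gro}. It is unique up to isomorphism by the Torelli theorem. We refer to \cite{Huy} for standard facts on K3 surfaces.

\subsection{Twisted B-branes}

An Azumaya algebra $\cM$ of degree $N$ on a K3 surface $(Y,\Omega)$ is a holomorphic bundle of $N\times N$ matrix algebras. It has a topological class $\bar c(\cM)\in H^2(Y,\Z/N)$, normalized by $\bar c(\End E)=c_1(E)\bmod N$. The image of $\bar c(\cM)$ in $H^2(Y,\cO^*)$ is the Brauer class. One has $\cM=\End\check E$ for a bundle twisted by this class, and $\check E$ can be taken untwisted exactly when the class vanishes. By the Kummer sequence and the Lefschetz $(1,1)$-theorem, for $d\in\Z$,
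\begin{equation}\label{eq:brauer}
d\text{ kills the Brauer class}\iff d\,\bar c(\cM)\text{ has an integral lift orthogonal to }[\Omega].
\end{equation}
The endomorphism algebra of the B-brane $(Y,\check E)$ is $H^\bullet(Y,\End\check E)$. The bundle is \emph{spherical} if this algebra is $H^\bullet(S^2,\C)$.

\section{A space-filling A-brane on $X$ and its endomorphism algebra}\label{sec:3}

We construct the quantization for all $\hbar$ at once and then obtain $X_R$ by setting $\hbar=0$. We use finitely many fixed charts. The letters $C,c$ denote positive constants independent of $\hbar$ and $R$. We always assume $R\ge R_0$, and we enlarge $R_0$ finitely many times.

\subsection{The semi-flat model}

Write $q^r=e^{2\pi\ii r\hbar}$. For $m\in M_x$ let $\theta^m=e^{2\pi\ii m(y)}$. A basis of $M_x$ gives generators $\theta_1,\theta_2$ and an $\ell^1$-norm $|m|$. Let $A_x$ be the algebra of series $f=\sum f_m\theta^m$ for which
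\[
\|f\|_\rho=\sum|f_m|e^{\rho|m|}
\]
is finite for some $\rho>0$, with product $\theta^m\star\theta^{m'}=q^{m\wedge m'/2}\theta^{m+m'}$. These norms are submultiplicative.

For $m\ne0$, let $\fh_m$ be the space of derivations $\xi$ that are homogeneous of degree $m$ and satisfy $\xi\theta^m=0$. Put $\fh_0=0$ and $|\xi|=\max_j\|\xi\theta_j\|_0$. Let $\fh$ consist of the sums $\xi=\sum\xi_m$ for which $\|\xi\|_\rho=\sum|\xi_m|e^{\rho|m|}$ is finite for some $\rho>0$. At $\hbar=0$ these are the complex Hamiltonian vector fields on the fiber with real-analytic Hamiltonian.

\begin{lemma}
For $\xi\in\fh_m$ and $\xi'\in\fh_{m'}$ we have $[\xi,\xi']\in\fh_{m+m'}$ and
\begin{equation}\label{eq:bracket}
\|\xi\theta^{m'}\|_0\le|m'||\xi|,\qquad
|[\xi,\xi']|\le2(|m|+|m'|)|\xi||\xi'|\le4|m||m'||\xi||\xi'|.
\end{equation}
\end{lemma}

\begin{proof}
The estimates follow from the Leibniz rule, since $|q|=1$. The condition $\xi\theta^m=0$ is equivalent to $\xi\theta^{-m}=0$, which says that no $\xi f$ has a constant term. This property passes to commutators, and that settles the case $m+m'\ne0$. If $m'=-m$, choose the basis so that $\theta^m$ is a power of $\theta_1$. Both derivations kill $\theta_1$ and multiply $\theta_2$ on the right by a function of $\theta_1$. Hence they commute.
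\end{proof}

It follows that $\xi$ and $\ad\xi$ have norm at most $4\|\xi\|_\rho/\delta$ as operators from radius $\rho$ to radius $\rho-\delta$. Dividing $\delta$ into $r$ equal parts gives the usual Ovsyannikov estimate: if all $\|\xi_j\|_\rho\le K$, then
\begin{equation}\label{eq:ovs}
\frac1{r!}\|\xi_1\cdots\xi_rf\|_{\rho-\delta}\le(4eK/\delta)^r\|f\|_\rho .
\end{equation}
The same holds for the adjoint action, and for sums that include derivations of degree zero.

The \emph{semi-flat connection at scale $R$} on $A$ and on $\fh$ is given on components of degree $m$ by
\[
\nabla=d-2\pi R\,m\wedge .
\]
It is flat and compatible with products and brackets. The monomials $e^{2\pi Rm(x)}\theta^m$ are parallel.

\subsection{The initial walls}

Near a singular point consider the parallel sections
\[
u_0=e^{2\pi Rs}\theta^{ds},\qquad v_0=e^{2\pi Rs'}\theta^{ds'},\qquad w=e^{2\pi R\lambda}\theta^{d\lambda},\qquad W=q^{1/2}w.
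\]
The product $u_0\star v_0$ is $1$ for $\lambda<0$ and $W$ for $\lambda>0$. On $\{\pm\lambda>0\}$ define a parallel section $\Delta$ of $\fh$ by
\[
\Delta w=0,\qquad\Delta v_0=v_0\star\log(1+W^{\mp1}).
\]
Thus $e^\Delta$ is a quantum mutation. For each fixed $\rho$ and large $R$, we have $\|\Delta\|_\rho\le Ce^{-cR}$ on $\{|\lambda|\ge1\}$.

On $D(2)\setminus D(1)$, let $\mu$ be a smooth non-increasing function of $s-s'$, equal to $1$ for $s-s'\le-\frac12$ and to $0$ for $s-s'\ge\frac12$. Then $d\mu$ is supported in $\{|\lambda|\geq1\}$, and the connection $\nabla+\Delta\,d\mu$ is flat. It has the flat sections $w^{\pm1}$ and
\begin{equation}\label{eq:uv}
u=e^{-\mu\Delta}u_0=(1+W^{\mp1})^{\mu}\star u_0,\qquad
v=e^{(1-\mu)\Delta}v_0=v_0\star(1+W^{\mp1})^{1-\mu}.
\end{equation}
Where $\mu=0$ these equal $u_0$ and $u_0^{-1}\star(1+W)$. Where $\mu=1$ they equal $(1+W)\star v_0^{-1}$ and $v_0$. So they extend across $\lambda=0$ to the whole annulus, and they satisfy
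\begin{equation}\label{eq:gwa}
u\star w=q\,w\star u,\quad v\star w=q^{-1}w\star v,\quad u\star v=1+W,\quad v\star u=1+q^{-1}W.
\end{equation}

\begin{remark}
We follow \cite{SY2} in using quantum mutations, rather than the factors $(1+w^{\mp2k})^{1/2k}$ of \cite{SY1}. With those factors, nonzero coefficients of $u^j$ can be matched across the wall only if $(1+w^{-2k})^{j/2k}$ is meromorphic along $|w|=1$, that is, only if $2k\mid j$. The stalk at the singular point would then be commutative, and Theorem \ref{thm:A}(b) would fail there.
\end{remark}

\subsection{Convergent wall-crossing}

We now extend the initial walls to a flat connection on $B^\circ$. The next lemma, proved in Appendix \ref{app}, does not involve $\hbar$ or $R$.

\begin{lemma}\label{lem:ribbons}
There is a finite four-valent graph without loops, together with the following data in $B\setminus\bigcup\Int D_i(2)$.
\begin{enumerate}
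\item[(i)] Each vertex $P$ has a square $J_P$ with coordinates $(t_1,t_2)\in[0,1]^2$. These squares are disjoint. The set $M_P\setminus\{0\}$ is partitioned into sets $S_{P,e}$, indexed by the edges at $P$ and stable under multiplication by positive integers.
\item[(ii)] Each edge $e=PP'$ has an embedded ribbon with coordinates $(t,\ell)\in[0,5]\times[0,1]$, in which $J_P=\{t\le1\}$ and $J_{P'}=\{t\ge4\}$. On these squares $(t,\ell)$ and $(t_1,t_2)$ differ by a Euclidean isometry. The four ribbons at $P$ leave $J_P$ through its four sides, and distinct ribbons meet only in their common squares.
\item[(iii)] For $m\in S_{P,e}$, $0\le t_0\le1$ and $t_0\le t\le5$, we have along each line $\ell=\mathrm{const}$
\[
\int_{t_0}^t m(\partial_t)\,dt\le-c|m|(t-t_0).
\]
The same holds at $P'$ with $t$ replaced by $5-t$.
\item[(iv)] For each $i$ and each sign there is a \emph{special} ribbon in $D_i(4)\cap\{\pm\lambda>2\}$. A band in $D_i(4)\cap\{\pm\lambda\ge2\}$ joins the segment $\{\pm\lambda=2,\ |s-s'|\le\frac12\}$ to the part $2\le t\le3$ of one long side of this ribbon. The band is otherwise disjoint from all ribbons.
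\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:MC}
There is $\rho_0>0$ such that, for all $R\ge R_0$ and $\hbar\in\R$, there is a smooth $\fh$-valued $1$-form $\varphi=\varphi_{\hbar,R}$ on $B^\circ$ with
\[
\nabla\varphi+\tfrac12[\varphi,\varphi]=0,\qquad\|\varphi\|_{\rho_0}\le Ce^{-cR},\qquad\varphi=\Delta\,d\mu\ \text{ on each }D_i(2)\setminus D_i(1).
\]
It depends continuously on $(\hbar,R)$. For $\hbar=0$ its matrix coefficients in the basis $\theta^m$ are real.
\end{proposition}

\begin{proof}
\emph{Step 1: the unknowns.} For an $\fh$-valued form on a square, use its coefficients in the coordinates $(t_1,t_2)$ to define
\[
\|\eta\|=\sum_me^{|m|}\sum_{I\in\mathbb N^2}\frac1{(I!)^2}\sup|\nabla^I\eta_m|.
\]
Define $\|\eta\|'$ in the same way with $|m|e^{|m|}$ in place of $e^{|m|}$. The inner sum is submultiplicative by the Leibniz rule, so \eqref{eq:bracket} gives
\begin{equation}\label{eq:quad}
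\|[\phi_1,\phi_2]\|\le4\|\phi_1\|'\|\phi_2\|'.
\end{equation}
We take all cut-off functions on ribbons in the Gevrey class $3/2$. The inner sum is then finite for them and for their derivatives.

Let $\mathcal Y$ be the Banach space of collections $\eta=(\eta_P)$, where $\eta_P$ is an $\fh$-valued $2$-form of finite norm on $J_P$ that vanishes to infinite order on $\partial J_P$. We extend $\eta_P$ by zero, and we write $\eta_P=\sum_e\eta_P^e$ according to the partition in (i).

\emph{Step 2: the form attached to $\eta$.} On the ribbon of $e=PP'$ put
\[
\beta=\int_0^t\iota_{\partial_t}\eta_P^e\,dt,\qquad\beta'=\int_5^t\iota_{\partial_t}\eta_{P'}^e\,dt,
\]
where the integrals use parallel transport for $\nabla$. These forms are multiples of $d\ell$, and $\nabla\beta=\eta_P^e$, $\nabla\beta'=\eta_{P'}^e$. The operators $\nabla^I$ commute with the integrals. Hence (iii) gives
\begin{equation}\label{eq:gain}
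|\nabla^I\beta_m|\le\frac C{|m|}\sup|\nabla^I\eta_{P,m}|\ \text{ for all }t,\qquad
|\nabla^I\beta_m|\le Ce^{-cR|m|}\sup|\nabla^I\eta_{P,m}|\ \text{ for }t\ge2.
\end{equation}
The same holds for $\beta'$, with $t\le3$ in the second estimate.

Choose $\kappa(t)$ equal to $1$ for $t\le4$ and to $0$ near $t=5$, and put $\tilde\kappa(t)=\kappa(5-t)$. For a non-special edge set $\varphi_e=\kappa\beta+\tilde\kappa\beta'$.

For a special edge, choose $\nu_1(t)$ equal to $0$ for $t\le2$ and to $1$ for $t\ge3$. Choose $\nu_2(\ell)$ equal to $1$ near the side meeting the band and to $0$ near the other side. After possibly reversing the edge, $\mu$ extends smoothly over the band, constant to infinite order along its sides, so as to match $\nu_1$. With $\nu=\nu_1\nu_2$, set
\[
\varphi_e=\kappa\,e^{-\nu\ad\Delta}\beta+\tilde\kappa\,e^{(\nu_2-\nu)\ad\Delta}\beta'+\kappa\,\Delta\,d\nu .
\]
The first exponential differs from the identity only for $t\ge2$, and the second only for $t\le3$. By \eqref{eq:gain}, the forms on which they act then have norm at most $Ce^{-cR}\|\eta\|$, even if the weight $e^{|m|}$ is replaced by $e^{\rho|m|}$ for any fixed $\rho$. So the exponentials converge by \eqref{eq:ovs}, with a bound of the same kind.

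Let $\varphi$ be the sum of the forms $\varphi_e$ on the ribbons and of $\Delta\,d\mu$ on the annuli and bands, extended by zero. This is a smooth form on $B^\circ$.

\emph{Step 3: flatness.} The connection $\nabla+\varphi$ is flat on the annuli and bands. A multiple of $d\ell$ that is parallel in $t$ satisfies the Maurer--Cartan equation. This covers the part $1\le t\le4$ of every ribbon, except for $2\le t\le3$ in a special one. There
\[
\nabla+\varphi=e^{-\nu\Delta}\circ\bigl(\nabla+\beta+e^{\nu_2\ad\Delta}\beta'\bigr)\circ e^{\nu\Delta},
\]
which is again flat. Only the squares remain.

On $J_P$ each of the four ribbons contributes $\beta_e+\kappa_e\gamma_e$. Here $\beta_e$ is the outgoing form, with $\nabla\beta_e=\eta_P^e$, and $\kappa_e$ is $\kappa$ or $\tilde\kappa$. The incoming form $\gamma_e$ satisfies $\nabla\gamma_e=0$. For a special edge it is $e^{\nu_2\ad\Delta}\beta'$ at one end and $e^{-\nu_2\ad\Delta}\beta+\Delta\,d\nu_2$ at the other. Flatness on all squares is therefore equivalent to $\eta=\Theta(\eta)$, where
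\[
\Theta(\eta)_P=-\sum_{e\ni P}d\kappa_e\wedge\gamma_e-\tfrac12[\varphi,\varphi]\big|_{J_P}.
\]
Write $\varphi|_{J_P}=\phi_1dt_1+\phi_2dt_2$. Then $\phi_j$ vanishes to infinite order on $\{t_j=0,1\}$. So $[\phi_1,\phi_2]$ vanishes to infinite order on $\partial J_P$, as does each $d\kappa_e\wedge\gamma_e$.

\emph{Step 4: the fixed point.} The form $\beta_e$ is linear in $\eta$, and $\|\beta_e\|'\le C\|\eta\|$ by the first estimate in \eqref{eq:gain}. The form $\gamma_e$ is affine in $\eta$. By Step 2, its constant and linear parts are both bounded by $Ce^{-cR}$ in the norm $\|\cdot\|'$. By \eqref{eq:quad}, $\Theta$ maps $\mathcal Y$ to itself, and
\[
\|\Theta(0)\|\le Ce^{-cR},\qquad
\|\Theta(\eta)-\Theta(\tilde\eta)\|\le C\bigl(e^{-cR}+\|\eta\|+\|\tilde\eta\|\bigr)\|\eta-\tilde\eta\|.
\]
For large $R$, it is thus a contraction of the ball of radius $2Ce^{-cR}$. The iterates $\Theta^j(0)$ converge to a fixed point, uniformly in $(\hbar,R)$, and the associated $\varphi$ has the required bound.

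The exponential weights make all sums over $m$ uniformly convergent. By induction, the Fourier coefficients of each iterate are continuous in $(x,\hbar,R)$ and real at $\hbar=0$. The same is then true of $\varphi$. After decreasing $\rho_0$, continuity also holds in norm.
\end{proof}

\subsection{The sheaf of algebras}

\begin{definition}
On $B^\circ$, let $\cA_{\hbar,R}$ be the sheaf of sections $f$ of $A$ that are locally smooth for some norm $\|\cdot\|_\rho$ with $\rho>0$ and satisfy $(\nabla+\varphi)f=0$. Extend it to $\bar B$ by direct image.
\end{definition}

This is a sheaf of algebras, because $\nabla+\varphi$ acts by derivations. Write $u^{[j]}=u^{\star j}$ for $j\ge0$ and $u^{[j]}=v^{\star|j|}$ for $j<0$.

\begin{lemma}\label{lem:stalks}
\begin{enumerate}
\item[(a)] For $x\in B^\circ$, evaluation identifies the stalk of $\cA_{\hbar,R}$ with $A_x$.
\item[(b)] For $1<r\le2$, the sections over $\Int D_i(r)\setminus D_i(1)$ are exactly the series
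\[
\sum_{j,l\in\Z}c_{jl}\,w^l\star u^{[j]}\qquad\text{with}\quad\sum|c_{jl}|e^{2\pi Rr'(|j|+|l|)}<\infty\ \text{ for all }r'<r.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:ovs}, the equation $(\nabla+\varphi)f=0$ along a short segment has a unique solution with given initial value, namely its iterated integral series. Solve first along the $x_1$-axis through $x$ and then in the $x_2$-direction. By flatness, $(\nabla+\varphi)_{\partial_{x_1}}f$ solves the $x_2$-equation with zero initial value, so it vanishes.

(b) On $\partial D(r')$, for small $\rho\ge0$, we claim that
\begin{equation}\label{eq:gen}
\|u\|_\rho,\ \|v\|_\rho,\ \|w^{\pm1}\|_\rho\le e^{2\pi Rr'+C\rho}.
\end{equation}
This is clear for $w^{\pm1}$, and for $u$ where $\mu=0$. Where $\mu\ne0$ we have $s\le r'-\frac14$ and $\|u\|_\rho\le Ce^{2\pi Rs}$, which suffices for large $R$. The case of $v$ is symmetric. So the stated series converge to flat sections.

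Conversely, let $f$ be a section. On the connected region $s-s'>\frac12$ we have $\varphi=0$, so $f$ is a Laurent series in $w,u_0$ with constant coefficients. These define $c_{jl}$ for $j\ge0$. Convergence at the corners $(s,\lambda)=(r',\pm r')$ gives the required summability. The region $s-s'<-\frac12$ defines $c_{jl}$ for $j<0$ in the same way.

The \emph{weight} $m\wedge d\lambda$ is a grading on the whole annulus. The connection preserves it, and $u^{[j]}$ has weight $j$. Each weight component of $f-\sum c_{jl}w^l\star u^{[j]}$ vanishes on one of the two regions. By (a), it vanishes everywhere.
\end{proof}

Every stalk is thus identified with the space of exponentially decaying functions on $\Z^2$. At a singular point one uses the coefficients $e^{2\pi R(|j|+|l|)}c_{jl}$. The structure constants of the products, and the connection that continues germs, are continuous in $(\hbar,R)$. Moreover
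\[
\frac{[\theta^m,\theta^{m'}]_\star}{2\pi\ii\hbar}\longrightarrow(m\wedge m')\,\theta^{m+m'}\qquad(\hbar\to0).
\]
Up to a constant, the limit is the Poisson bracket of the form $\Omega_R$ constructed next. These properties are what we mean by a \emph{non-formal deformation quantization}. They hold equally for $\cA_{\hbar,R(\hbar)}$, for any continuous function $R(\hbar)\ge R_0$.

\subsection{Construction of the space-filling A-brane}

\begin{proposition}\label{prop:K3}
There are a K3 surface $X_R\supset X^\circ$, a holomorphic symplectic form $\Omega_R$, and an extension $p:X_R\to\bar B$ with $p_*\cO=\cA_{0,R}$. The fibration of $X^\circ$ extends to a Lagrangian fibration for $\im\Omega_R$ with $24$ nodal fibers and a Lagrangian section $\sigma$. There is a class $\alpha\in\Lambda_\R$, independent of $R$, such that $\alpha^2=2|B|$ and
\begin{equation}\label{eq:period}
[\Omega_R]=\sigma+(1+R^2|B|)\,\ff+\ii R\alpha .
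\end{equation}
\end{proposition}

\begin{proof}
\emph{The complex structure.} At $\hbar=0$, write $\varphi=\sum\varphi_jdx_j$. The components of $\nabla+\varphi$ are commuting complex vector fields on $X^\circ$:
\[
Z_j=Z_j^0+\varphi_j,\qquad Z_j^0=\partial_{x_j}+\ii R\,\partial_{y_j}.
\]
Their imaginary parts are independent because $\varphi$ is small. So they span $T^{0,1}$ of a complex structure. The flat extensions of $\theta_1,\theta_2\in A_x$ are holomorphic, and they identify a neighborhood of $p^{-1}(x)$ with a neighborhood of the unit torus in $(\C^*)^2$. Laurent expansion now gives $p_*\cO=\cA_{0,R}$ on $B^\circ$.

\emph{The $2$-form.} Let $H_j$ be the function of fiberwise mean zero with $\iota_{\varphi_j}(dy_1\wedge dy_2)=d_yH_j$. Consider the coupling form
\begin{equation}\label{eq:Omega}
\Omega_R=(dy_1-\ii R\,dx_1)\wedge(dy_2-\ii R\,dx_2)+d\bigl(H_1dx_1+H_2dx_2\bigr).
\end{equation}
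It is closed and independent of the chart, and $\iota_{Z_j}\Omega_R=\sum_l(Z_jH_l-Z_l^0H_j)\,dx_l$. The coefficient of $dx_l$ has mean zero, and its Hamiltonian vector field is $[Z_j,Z_l]=0$. So it vanishes. Thus $\Omega_R$ is the holomorphic $2$-form that restricts to $dy_1\wedge dy_2$ on the fibers. In particular, the fibers are Lagrangian for $\im\Omega_R$.

\emph{Filling in.} Let
\[
V=\{uv=1+w\}\subset\C^2\times\C^*,\qquad K(r)=\{|u|,|v|,|w|^{\pm1}\le e^{2\pi Rr}\}\subset V.
\]
For $1<r\le2$, the holomorphic map $(u,v,w)$ of \eqref{eq:uv} sends $p^{-1}\partial D_i(r)$ bijectively onto $\partial K(r)$. On the sides $s=r$ and $s'=r$ this holds because $u=u_0$ and $v=v_0$ respectively. On the sides $\lambda=\pm r$ it holds because
\[
\log|u|=2\pi Rs+\mu\log|1+w^{\mp1}|
\]
is strictly increasing in $s$. Gluing in $24$ copies of $\Int K(2)$ gives a compact complex surface $X_R$. We let $p$ collapse each $K(1)$ to a point. Hartogs' theorem on the Stein surfaces $\Int K(r)$ gives $p_*\cO=\cA_{0,R}$ at these points too.

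On the overlaps $\Omega_R=(2\pi\ii)^{-2}d\log u\wedge d\log w$, as one sees by restricting to fibers. So $\Omega_R$ extends to $X_R$ without zeros.

The function $\log|w|$ is a multiple of the moment map of the circle action $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$. Extend $g=(1-\mu)s-\mu s'$ over $K(1)$ to a smooth invariant function that equals $|u|^2-|v|^2$ near $u=v=0$ and has positive derivative along the nonconstant orbits of $\zeta\in\R_{>0}$. This can be done locally in $w$ and patched by a partition of unity in $w$. Then $(g,\log|w|)$ extends the Lagrangian fibration, with one nodal fiber in each $K(1)$.

Hence $X_R$ has Euler number $24$ and trivial canonical bundle. By Kodaira's classification it is a K3 surface. Each $K(r)$ retracts onto its nodal fiber, so for any coefficients
\begin{equation}\label{eq:kernel}
\ker\bigl(H^2(X_R)\to H^2(X^\circ)\bigr)\text{ is generated by }\ff .
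\end{equation}

\emph{The periods.} Since $\varphi$ is real, $y\mapsto-y$ is antiholomorphic. It extends by complex conjugation on $V$ to an involution that sends $\Omega_R$ to $\overline\Omega_R$. The zero section and the loci $u,v,w>0$ form a fixed sphere $\sigma$, which is a Lagrangian section.

The group $H^2(X^\circ,\R)$ is an extension of $H^2(T^2,\R)$ by $H^1(B^\circ,M_\R)$. The involution acts on these by $+1$ and $-1$ respectively. By \eqref{eq:kernel}, its eigenspaces on $H^2(X_R,\R)$ are therefore $\langle\sigma,\ff\rangle_\R$ and $\Lambda_\R$. It follows that $[\re\Omega_R]=\sigma+b\,\ff$ for some $b$, and that $[\im\Omega_R]\in\Lambda_\R$.

The gluing maps vary smoothly with $R$, which identifies the lattices for different $R$. Since $\Lambda_\R$ injects into $H^2(X^\circ,\R)$, formula \eqref{eq:Omega} gives $[\im\Omega_R]=R\alpha$ with $\alpha$ fixed.

It remains to integrate $\frac12(\im\Omega_R)^2$. Over $B^\circ$, the terms involving $H_j$ are exact along the fibers, so the integral is $R^2|B^\circ|$. By Jensen's formula, the mean of $\frac1{2\pi}\log|1+w|$ on $|w|=e^{2\pi R\lambda}$ is $R\max(0,\lambda)$. So the integral over $K(1)$ is
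\[
R^2\int_{-1}^1\bigl(2-\max(0,\lambda)\bigr)d\lambda=R^2|D(1)|.
\]
Thus $\alpha^2=2|B|$. Finally, $[\re\Omega_R]^2=[\im\Omega_R]^2$ gives $b=1+R^2|B|$.
\end{proof}

Let $R^2|B|=n/h$, $X=X_R$ and $F+\ii\omega=h\Omega_R$. By \eqref{eq:period},
\[
[F]=h\sigma+(h+n)\ff,\qquad[F]^2=[\omega]^2=2hn.
\]
So there is a unitary line bundle $L$ with curvature $-2\pi\ii F$, and $\Bcc=(X,L^{\otimes k})$ is a space-filling A-brane on $(X,k\omega)$. Comparing \eqref{eq:mirror} with \eqref{eq:period} shows that the mirror of $(X,t\omega)$, for $t\ge1$, is $\check X^{(t)}=X_{thR}$.

The bundle $L^{\otimes k}$ has degree $N=kh$ on the fibers, so the quantum tori of \cite{CLLSY,SY1} have parameter $\hbar=1/N$, up to the choice of orientation. Following those papers, we define
\[
\Hom_A(\Bcc,\Bcc):=H^\bullet(\bar B,\cA_{1/N,R}).
\]

\section{The mirror B-brane of $\Bcc$}\label{sec:4}

In this section $N\ge1$ and $R\ge R_0$ are arbitrary, $\hbar=1/N$, and $\check X=X_{NR}$. The sets $K(r)$ are taken at scale $NR$.

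\subsection{The center}

Put $\varsigma(m)=1$ for $m\in2M$ and $\varsigma(m)=-1$ otherwise. Then $\varsigma(m+m')=(-1)^{m\wedge m'}\varsigma(m)\varsigma(m')$. Hence the elements
\[
\check\theta^m=\varsigma(m)^N\theta^{Nm}
\]
satisfy $\check\theta^m\star\check\theta^{m'}=\check\theta^{m+m'}$. They identify the center of $A_x$ with the algebra $A_x$ for $\hbar=0$, and they do so $SL_2(\Z)$-equivariantly.

\begin{proposition}\label{prop:center}
The restriction of $\nabla+\varphi_{1/N,R}$ to the center is the connection $\nabla+\varphi_{0,NR}$ at scale $NR$.
\end{proposition}

\begin{proof}
Derivations preserve the center. Restriction is a Lie algebra homomorphism, bounded for the norms above. It sends $\fh_{Nm}$ to the classical $\fh_m$ and kills all degrees outside $NM$. It takes $\nabla$ at scale $R$ to $\nabla$ at scale $NR$, and it respects the partitions $S_{P,e}$.

The classical monomials at scale $NR$ are $\check v_0=(-v_0)^N$ and $\check w=(-w)^N=-(-W)^N$. We compute
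\[
\Delta\check v_0=\check v_0\sum_{j=0}^{N-1}\log\bigl(1+(q^jW)^{\mp1}\bigr)=\check v_0\log(1+\check w^{\mp1}).
\]
So $\Delta$ restricts to the classical $\Delta$. Restriction therefore intertwines the maps $\Theta$ for $(1/N,R)$ and for $(0,NR)$. It matches the iterates $\Theta^j(0)$, and hence their limits.
\end{proof}

\subsection{Extension across the singular fibers}

\begin{proposition}\label{prop:azumaya}
There is an Azumaya algebra $\cM$ of degree $N$ on $\check X$ with $p_*\cM=\cA_{1/N,R}$ and no higher direct images.
\end{proposition}

\begin{proof}
Let $\cM^\circ$ be the smooth bundle on $X^\circ$ whose fiber at $(x,y)$ is
\[
A_x\big/\bigl(\check\theta^m-e^{2\pi\ii m(y)}\bigr)_{m\in M_x}.
\]
This is the $N\times N$ matrix algebra, generated by multiples of the clock and shift matrices. The smooth sections of $\cM^\circ$ are the smooth families of rapidly decreasing series $\sum f_m(x)\theta^m$. The operator $\nabla+\varphi$ acts on them by derivations. By Proposition \ref{prop:center}, it acts on scalars as the operator $\bar\partial$ of $\check X$.

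The flat extensions of $\theta_1^a\star\theta_2^b$, for $0\le a,b<N$, form a frame near $p^{-1}(x)$. So $\nabla+\varphi$ makes $\cM^\circ$ a holomorphic bundle of algebras. Its holomorphic germs along $p^{-1}(x)$ are the combinations of this frame with coefficients in the center of $A_x$. By Lemma \ref{lem:stalks}(a), $p_*\cM^\circ=\cA_{1/N,R}$ on $B^\circ$.

Let $G$ be the generalized Weyl algebra generated by $u,v,w^{\pm1}$ with the relations \eqref{eq:gwa}. It is spanned by the elements $w^lu^{[j]}$. The central elements
\[
\check u=(-u)^N,\qquad\check v=(-v)^N,\qquad\check w=(-w)^N
\]
satisfy $\check u\check v=1+\check w$. They make $G$ a finite algebra over $\C[V]$, and we let $\mathcal G$ be the associated analytic sheaf. Where $\check u\ne0$ or $\check v\ne0$, it is a quantum torus, hence Azumaya of degree $N$.

At the remaining point $o=\{\check u=\check v=0\}$, the fiber of $\mathcal G$ is graded by weight, and only weights $|j|<N$ occur. For $0\le j<N$ we have in this fiber
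\[
0=v^{N-j}u^N=\prod_{l=1}^{N-j}(1+q^{-l}W)\cdot u^j .
\]
There is a similar relation for $v^j$. So the part of weight $j$ has dimension at most $N-|j|$. These bounds add up to $N^2$. By semicontinuity they are all attained:
\begin{equation}\label{eq:weights}
\dim(\mathcal G|_o)_j=N-|j|\qquad(|j|<N).
\end{equation}
Hence $\mathcal G$ is locally free. The bundle map $\mathcal G\otimes\mathcal G^{op}\to\End_\cO\mathcal G$ is invertible off one point of a surface, so it is invertible everywhere. Thus $\mathcal G$ is Azumaya.

By the proof of Proposition \ref{prop:center}, the sections $(-u)^N,(-v)^N,(-w)^N$ formed from \eqref{eq:uv} are the functions used to glue $V$ into $\check X$. So \eqref{eq:uv} defines a unital homomorphism $\mathcal G\to\cM^\circ$ on $\Int K(2)\setminus K(1)$. It is an isomorphism because both algebras are Azumaya of degree $N$. We glue along it to obtain $\cM$.

Sections of a vector bundle on $\Int K(r)\setminus K(1)$ extend uniquely to the Stein surface $\Int K(r)$ by Hartogs' theorem. Hence $p_*\cM=\cA_{1/N,R}$ on all of $\bar B$. Finally, $p$ is proper and each of its fibers has a basis of Stein neighborhoods. The higher direct images therefore vanish by Cartan's Theorem B.
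\end{proof}

Write $\cM=\End\check E$ for a twisted bundle $\check E$. When $R^2|B|=n/h$ and $N=kh$, we call $\cBcc=(\check X^{(k)},\check E)$ the \emph{mirror B-brane}.

\begin{remark}
Near a fiber over $B^\circ$, the flat extensions of $\theta_1,\theta_2$ identify $\cM$ with the semi-flat quantum torus. By \cite{CLLSY} (see also \cite[\S5]{SY1}), this is the endomorphism algebra of the semi-flat SYZ transform. So $\check E$ agrees there with that transform, up to a line bundle.
\end{remark}

\subsection{Characteristic classes}

\begin{proposition}\label{prop:chi}
We have $\int\ch_2(\cM)=2-2N^2$ and $\chi(\cM)=2$.
\end{proposition}

\begin{proof}
The smooth bundle $\cM^\circ$ has a flat connection. Along the base it differentiates the coefficients $f_m(x)$, and along $\partial_{y_j}$ it multiplies $\theta^m$ by $2\pi\ii m_j/N$.

On each $K(2)$, the weight grading defines a circle action on $\cM$, and the gluing above is equivariant. Off $K(1)$, this action is parallel transport for the flat connection. Choose a connection on $\cM$ that is invariant on each $K(2)$ and equals the flat one outside the sets $K(3/2)$. Its equivariant curvature vanishes on $K(2)\setminus K(3/2)$, so the equivariant form $\ch_2$ has compact support in $\Int K(2)$.

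We apply the Berline--Vergne localization formula \cite[\S7.2]{BGV}, after extending this form by zero to the double of a smoothing of $K(2)$. The formula says that the integral is the sum, over the isolated fixed points, of the value of the form divided by the product of the tangent weights. Only $o$ contributes, and its tangent weights are $N$ and $-N$. By \eqref{eq:weights},
\[
\int_{K(2)}\ch_2(\cM)=\frac{\frac12\sum_{|j|<N}(N-|j|)j^2}{-N^2}=-\frac{N^2-1}{12}.
\]
There are $24$ such contributions, and the connection is flat elsewhere. Riemann--Roch then gives $\chi(\cM)=2N^2+\int\ch_2(\cM)=2$.
\end{proof}

\begin{proposition}\label{prop:class}
We have $\bar c(\cM)=\epsilon\sigma\bmod N$ for a sign $\epsilon=\pm1$.
\end{proposition}

\begin{proof}
On a fiber, the two holonomies of $\cM^\circ$ are conjugation by matrices whose commutator is $q^{\pm1}$. So $\bar c(\cM)\cdot\ff=\epsilon$ for a sign $\epsilon$, and the class $\delta=\bar c(\cM)-\epsilon\sigma$ vanishes on the fibers.

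We claim that $\delta|_{X^\circ}=0$. Both $\cM^\circ$ and the zero section are pulled back from the universal torus bundle over the classifying space of $SL_2(\Z)$. Since $B^\circ$ is homotopy equivalent to a graph, the Leray spectral sequence shows that $\delta|_{X^\circ}$ is the pull-back of a class
\[
[z]\in H^1\bigl(SL_2(\Z),(\Z/N)^2\bigr).
\]
The group $H^2(K(2),\Z/N)$ is detected on a fiber, so $\delta|_{K(2)}=0$. Hence $[z]$ restricts to zero on the subgroup generated by a focus-focus monodromy, and therefore on all conjugate subgroups. For the generators
\[
T_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad T_2=\begin{pmatrix}1&0\\-1&1\end{pmatrix},
\]
this means that $z(T_j)$ lies in the image of $T_j-1$. But the map $m\mapsto((T_1-1)m,(T_2-1)m)$ is onto the product of the two images. So $z$ is a coboundary, which proves the claim.

By \eqref{eq:kernel}, $\bar c(\cM)=\epsilon(\sigma+b\,\ff)$ for some $b\in\Z$. Since $H^3(\check X,\Z)=0$, we have $\cM\cong\End E$ for a topological bundle $E$. After tensoring with a line bundle, $c_1(E)=\epsilon(\sigma+b\,\ff)$. Now $\ch_2(\End E)=2N\ch_2(E)-c_1(E)^2$ and $c_1(E)^2=2b-2$. So Proposition \ref{prop:chi} gives
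\begin{equation}\label{eq:b}
b=N\Bigl(N+\int\ch_2(E)\Bigr).
\end{equation}
The number $\int\ch_2(E)=\frac12c_1^2-c_2$ is an integer. Hence $N$ divides $b$.
\end{proof}

\section{The mirror theorem}\label{sec:5}

The last ingredient is that the quantization has no nonconstant global sections.

\begin{lemma}\label{lem:simple}
For all $\hbar\in\R$ and $R\ge R_0$, we have $H^0(\bar B,\cA_{\hbar,R})=\C$.
\end{lemma}

\begin{proof}
Let $f=\sum f_m(x)\theta^m$ be a global section. Put
\[
g=\sum_{m\ne0}|f_m|^2,\qquad B'=B\setminus\bigcup\Int D_i(4/3).
\]
Expand $f$ on $\Int D_i(2)\setminus D_i(1)$ as in Lemma \ref{lem:stalks}(b). On $D_i(4/3)\setminus D_i(1)$, estimate \eqref{eq:gen} and the Cauchy--Schwarz inequality give
\[
g\le\|f-c_{00}\|_0^2\le C\sum_{(j,l)\ne0}|c_{jl}|^2e^{\frac{20\pi R}3(|j|+|l|)}.
\]
On the square $\frac53<s,\pm\lambda<2$, the function $g$ is at least the part of this sum with $j\ge0$ and $\pm l\ge0$. The squares $\frac53<s',\pm\lambda<2$ control the terms with $j<0$ in the same way. All four squares lie in $B'$, so
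\begin{equation}\label{eq:max}
\int_{B^\circ}g\le C\int_{B'}g.
\end{equation}

Next let $\psi$ be a real cut-off function in a chart of $B^\circ$. We have $(d-2\pi Rm)f_m=-(\varphi f)_m$. The cross term in $|(d-2\pi Rm)(\psi f_m)|^2$ is a derivative and integrates to zero. Hence
\[
cR^2|m|^2\int\psi^2|f_m|^2\le2\int|d\psi|^2|f_m|^2+2\int\psi^2|(\varphi f)_m|^2 .
\]
Sum over $m\ne0$. By \eqref{eq:bracket} and Young's inequality, $\sum|(\varphi f)_m|^2\le C\sum|m|^2|f_m|^2$. So the last term is absorbed by the left side when $R$ is large. Using finitely many cut-offs that cover $B'$, we get
\[
R^2\int_{B'}g\le C\int_{B^\circ}g.
\]
Together with \eqref{eq:max}, this forces $g=0$ for large $R$. Then $df_0=0$, so $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (a) follows from Proposition \ref{prop:K3} and the discussion after Lemma \ref{lem:stalks}. Part (b) is Proposition \ref{prop:azumaya}. The class of $\cM$ is given by Proposition \ref{prop:class}. Lemma \ref{lem:simple} gives $h^0(\cM)=1$. The trace form makes $\cM$ self-dual, so $h^2(\cM)=1$ by Serre duality. Since $\chi(\cM)=2$, we get $h^1(\cM)=0$.
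\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} and Corollary \ref{cor:action}]
By Proposition \ref{prop:azumaya}, the Leray map
\[
H^\bullet(U,p_*\cM)\to H^\bullet(p^{-1}U,\cM)
\]
is an isomorphism of graded algebras, compatible with restriction. Applied at the scales $R$ and $R(1/N)$, it gives the isomorphisms in (a) and (b). The fibers of $p$ have Stein neighborhoods, so the stalk of $p_*\cM$ at $p(z)$ surjects onto $\End\check E_z$. This proves the corollary.

We now compute the Brauer class on a surface $X_{\check R}$ for which $a=\check R^2|B|$ is an integer. By \eqref{eq:period},
\[
\sigma\cdot[\Omega_{\check R}]=a-1,\qquad\ff\cdot[\Omega_{\check R}]=1,\qquad\Lambda\cdot[\Omega_{\check R}]\subset\ii\,\R .
\]
So $d\sigma\bmod N$ has a lift orthogonal to $[\Omega_{\check R}]$ exactly when $N$ divides $d(a-1)$. By \eqref{eq:brauer} and Proposition \ref{prop:class}, the Brauer class has order
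\[
N/\gcd(N,a-1).
\]

In case (a), $\check R=NR$ and $a=k^2hn=Nkn$, so the order is $N$. Since $H^3(\check X^{(k)},\Z)=0$, the class comes from $H^2(\check X^{(k)},\cO)$. If $U\ne\bar B$, then $p^{-1}U$ is a surface without compact components. Hence $H^2(p^{-1}U,\cO)=0$ by Malgrange's theorem \cite{Mal}, and the class restricts to zero.

In case (b), $\check R=NR(1/N)=k_+hR$ and $a=Nkn+1$, so the order is $1$. Thus $\cM=\End\check E_+$ for an ordinary bundle, which is spherical by Theorem \ref{thm:A}(c). The class $\epsilon(\sigma-Nkn\,\ff)$ has type $(1,1)$ and is congruent to $c_1(\check E_+)$ modulo $N$. After tensoring with a holomorphic line bundle, it equals $c_1(\check E_+)$. Equation \eqref{eq:b} with $b=-Nkn$ then gives $N+\int\ch_2(\check E_+)=-kn$. This is the last entry of the Mukai vector.
\end{proof}

The next statement describes the mirror brane without reference to the A-side. In particular, $\End\check E$ does not depend on the ribbons or cut-off functions.

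\begin{proposition}\label{prop:unique}
Up to isomorphism, $\cM=\End\check E$ is the only Azumaya algebra of degree $N=kh$ on $\check X^{(k)}$ with $\bar c=\epsilon\sigma$ and $\chi=2$.
\end{proposition}

\begin{proof}
Let $\cM'=\End E'$ be another. Since the classes $\bar c$ agree, we may take $\check E$ and $E'$ to have trivial determinants and to be twisted by the same cocycle of $N$-th roots of unity. Then $H=\check E^\vee\otimes E'$ is an ordinary bundle with $c_1(H)=0$ and $H\otimes H^\vee=\cM\otimes\cM'$. Comparing Chern characters gives $\chi(H)=2$.

By Serre duality there is a nonzero map between $\check E$ and $E'$ in one direction. If its image has rank $r$, then the determinant of the image trivializes $r$ times the Brauer class. By Theorem \ref{thm:B}(a), $r=N$. The determinant of the map is then a nonzero constant, so the map is an isomorphism.
\end{proof}

Finally, the need for a twist or a correction is not caused by our choice of quantization. Any deformation of the complex computing $H^\bullet(X,\cO_X)$ should have Euler characteristic $2$, and this alone excludes an ordinary mirror bundle.

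\begin{proposition}\label{prop:nogo}
Suppose that $N=kh\ge2$ and that no nonzero vector of $\Lambda$ is orthogonal to $[\omega]$. Then no untwisted bundle $E$ of rank $N$ on $\check X^{(k)}$ has $\chi(\End E)=2$.
\end{proposition}

\begin{proof}
By \eqref{eq:period}, the Picard group is generated by $\sigma+(1-Nkn)\ff$, whose square is $-2Nkn$. Hence
\[
\chi(\End E)=2N^2+2N\int\ch_2(E)-c_1(E)^2
\]
is divisible by $2N$.
\end{proof}

\appendix

\section{Construction of the ribbons}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:ribbons}]
Call an embedded graph with straight edges \emph{convex} if all angles between consecutive edges at a vertex are less than $\pi$. This notion does not depend on the affine chart.

\emph{The graph.} Triangulate $B\setminus\bigcup\Int D_i(3)$ by small affine triangles. The four corners of $D_i(3)$ are strictly convex. Move the other vertices on its boundary slightly outwards, onto strictly convex arcs. The $1$-skeleton is now convex.

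Cut off each vertex by the polygon whose corners are the points where its edges meet a small circle around it. The result is a convex trivalent graph. Now pass to the medial graph, which joins the midpoints of consecutive edges. It is embedded and four-valent. At each of its vertices, two of the angles are angles of triangles, and each of the other two lies strictly on one side of an edge of the trivalent graph. So it is convex.

If the mesh is small, this graph avoids the discs $D_i(2)$. Moreover, the face containing $D_i(2)$ has short edges near the two points $\{s=s',\ \lambda=\pm3\}$. We declare one edge near each of these points to be special.

\emph{The partitions.} At a vertex $P$, let $\mathbf u_1,\dots,\mathbf u_4$ be the unit edge directions in a chart, in cyclic order. They are the vertices of a convex quadrilateral with $0$ in its interior. Assign $m\ne0$ to the first index $j$ that minimizes $m(\mathbf u_j)$. This minimum is negative, and it cannot be attained at both ends of a diagonal. By compactness, the covectors assigned to $j$ satisfy
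\begin{equation}\label{eq:decay}
m(\mathbf u_j-\tau\mathbf u_{j+2})\le-c|m|\qquad(0\le\tau\le1).
\end{equation}

\emph{Straightening the crossings.} Since every $\mathbf u_j\wedge\mathbf u_{j+1}$ is positive, expanding the product gives
\[
(\mathbf u_j-\tau\mathbf u_{j+2})\wedge(\mathbf u_{j+1}-\tau\mathbf u_{j+3})>0\qquad(0\le\tau\le1).
\]
So the four vectors $\mathbf u_j-\tau\mathbf u_{j+2}$ have distinct directions. In a very small neighborhood of $P$, replace the $j$-th edge by the curve
\[
r\mapsto P+r\bigl(\mathbf u_j-\tau(r)\mathbf u_{j+2}\bigr).
\]
Here $\tau$ equals $1$ near $r=0$ and decreases to $0$, with $|r\tau'(r)|$ small. The four curves are disjoint away from $P$, because $\tau$ is almost constant on comparable radii.

Near $P$ the graph now consists of two transverse lines. By \eqref{eq:decay}, each $m\in S_{P,e}$ decreases at rate at least $c|m|$ along the modified edge, except possibly in a very small neighborhood of its other end. This last portion is short compared with the edge, so the integrated inequality in (iii) holds along the whole curve.

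\emph{Thickening.} Let $J_P$ be a very small parallelogram centered at $P$, with sides parallel to the two lines. Thicken each edge to a thin ribbon that is a straight strip near each end, contains the two parallelograms, and has longitudinal lines $C^1$-close to the curve. This gives (i), (ii) and (iii). The bands in (iv) are thickened arcs inside the faces containing the discs $D_i(2)$.
\end{proof}

\end{document}
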